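\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\bbZ{\mathbb{Z}}\def\bbQ{\mathbb{Q}}\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}\def\bbH{\mathbb{H}}\def\bbF{\mathbb{F}}
\def\bbK{\mathbb{K}}\def\bbA{\mathbb{A}}\def\bbE{\mathbb{E}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}\def\cS{\mathcal{S}}
\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fd{\mathfrak{d}}
\def\fp{\mathfrak{p}}\def\fn{\mathfrak{n}}
\def\Ver{\mathrm{Ver}}\def\ind{\mathrm{ind}}\def\pr{\mathrm{pr}}
\def\Res{\mathrm{Res}}\def\loc{\mathrm{loc}}\def\rk{\mathrm{rank}\,}
\def\SU{\mathrm{SU}}\def\Sp{\mathrm{Sp}}\def\Spin{\mathrm{Spin}}
\def\tK{{}^\tau\!K}\def\tG{\widetilde G}\def\tT{\widetilde T}
\def\tB{\widetilde B}\def\tN{\widetilde{\cN}}
\def\la{\langle}\def\ra{\rangle}\def\half{\tfrac12}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
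\newcommand{\QED}{\ QED\medskip}

\title{Exceptional Modular Invariants\\ and Twisted Equivariant $K$-theory:\\
conformal embeddings at level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freed, Hopkins and Teleman identified the Verlinde ring of a loop group with a twisted equivariant $K$-group. Evans and Gannon asked for the same for the structures of full conformal field theory, and left open the exceptional modular invariants. We prove such a theorem, over $\bbZ$, for the nimrep of every conformal embedding of a simple Lie algebra in a classical one, and more generally for every irreducible semisimple one. The space is the group of the associated symmetric pair, with the twist of level zero. For unitary and symplectic embeddings whose neutral system acts freely we also obtain the full system. This includes the twelve-dimensional full system of $\bbE_6$. Finally, the SU(2) nimrep of each type $D$ or $E$ is a canonical summand of the level zero $K$-homology of the Lie group of that name. This gives one construction for all these module categories, including $\bbE_7$.
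\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $G$ be a compact, connected, simply-connected Lie group. Its Verlinde ring $\Ver_k(G)$ is a quotient of the representation ring $R_G$. The theorem of Freed--Hopkins--Teleman \cite{FHT} identifies it with the equivariant $K$-homology of $G$, for the conjugation action and the twist $k+h^\vee$. At $k=0$ the theorem looks empty, since $\Ver_0(G)=\bbZ$. We show that this case produces exceptional conformal field theories (CFTs) once the equivariance is cut down to a symmetric subgroup.

The Verlinde ring belongs to the chiral theory. A full CFT built on it has a \textit{modular invariant}, a module of boundary states called the \textit{nimrep}, and a ring of defect lines called the \textit{full system}. Evans and Gannon \cite{EG1,EG2} asked for $K$-theoretic descriptions of these. In \cite{EG2} they settled the case of tori and gave a framework for the modular invariants coming from Dynkin diagram symmetries. The exceptional ones resisted. Their main source is the \textit{conformal embeddings} $H_k\subset L_1$, for which they tried the twisted $K$-groups of $L$ under $H$ and of $L\times L$ under $H\times H$. In the test case, the $\bbE_6$ invariant of SU(2), these have ranks $2+2$ and $8+8$, whereas the nimrep has rank 6 and the full system has rank 12. They traced the discrepancy to the spinors hidden in the shift by $h^\vee$.

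We solve the problem for the nimrep when $L$ is classical, by changing the space. Let $\bbF$ be $\bbR$, $\bbC$ or $\bbH$, let $L$ be $\Spin(n)$, $\SU(n)$ or $\Sp(n)$ acting on $V=\bbF^n$, and let $D$ be the group of unit scalars in $\bbF$. By Goddard--Nahm--Olive \cite{GNO}, a conformal embedding makes $\fg=\fh\oplus\fd\oplus V$ into a compact Lie algebra with an involution $\sigma$. Let $G$ be its simply-connected group and $\tau$ the twist $h^\vee$ of $G$. Our main result (Theorems 2 and 4) is
\begin{equation}\label{main}
\tK_0^{H\times D}(G)\ \cong\ \text{the nimrep of }H_k\subset L_1\,,\qquad
\tK_1^{H\times D}(G)=0\,.
\end{equation}
Push-forward from the identity of $G$ becomes alpha-induction on $R_H$, while $R_D$ acts through the level 1 primaries of $L$. We assume that $H$ is semisimple and $V$ irreducible; irreducibility is automatic when $H$ is simple. Table 1 gives some examples.

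\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
conformal embedding&$\bbF$&$G$&rank of \eqref{main}\\ \hline
$\SU(N)_{N+2}\subset\SU(N(N+1)/2)_1$&$\bbC$&$\Sp(N)$&$N2^{N-1}$\\
$\SU(N)_{N-2}\subset\SU(N(N-1)/2)_1$&$\bbC$&$\Spin(2N)$&$N2^{N-3}$\\
$H_{h^\vee}\subset\Spin(\dim H)_1$&$\bbR$&$H\times H$&$3\cdot2^{\rk H-1}$\\
$\SU(2)_{10}\subset\Sp(2)_1$&$\bbH$&$G_2$&6\\
$\SU(4)_8\subset\Spin(20)_1$&$\bbR$&$\SU(6)$&24\\
$(E_7)_{12}\subset\Sp(28)_1$&$\bbH$&$E_8$&240\\
$\Spin(16)_{16}\subset\Spin(128)_1$&$\bbR$&$E_8$&540\\ \hline
\end{tabular}

\smallskip\textbf{Table 1.} Some conformal embeddings and their spaces
\end{center}

The physical reason, which the proofs do not use, is that at level zero the supersymmetric model on $G$ consists only of fermions valued in $\fg$. Those in $\fh\oplus\fd$ supply the shift of level, and those in $V$ carry the level 1 theory of $L$.

For $\bbF=\bbC$ or $\bbH$, Theorem 3 obtains the full system from $G\times G$ whenever the level 1 primaries act freely on the nimrep. For $\bbE_6$ this gives the two copies of the $\bbE_6$ diagram sought in \cite[Sect.\,6.1]{EG2}. In section 5 we read \eqref{main} for $\bbF=\bbH$ as a module for $D=\SU(2)$. When $G$ is of type $D_r$ or $E_r$, it consists of the Dynkin diagram of $G$ and $r$ copies of the Verlinde ring (Theorem 5). So the nimreps $\bbE_6,\bbE_7,\bbE_8$ come from the Lie groups $E_6,E_7,E_8$. Nahm \cite{Nahm} used the same symmetric spaces to derive the A-D-E partition functions. Theorem 5 carries his idea to nimreps, module categories and $K$-theory.

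The closest work on the topological side is by Sch\"afer-Nameki \cite{SN}. She computed the corresponding $K$-groups for Hermitian symmetric pairs by the K\"unneth theorem, and compared them with chiral rings of $N=2$ cosets. We use the same K\"unneth argument in section 3. The later paper \cite{EG3} interprets most known modular invariants as $KK$-elements. On the CFT side, individual nimreps were computed with subfactors in \cite{Xu,BE}. Several infinite series have been described by skein theory \cite{Liu,ES,EW,Be}. The branching rules are known for all symmetric pairs \cite{La,CKMP}. We know of no earlier identification of these nimreps with the twisted $K$-groups of a space.

The basic mechanism is unimodularity. The inner product of boundary states is computed by Dirac induction to $G$ at level zero, and Poincar\'e duality makes that pairing unimodular. But a unimodular sublattice of $\bbZ^N$ is spanned by standard basis vectors. This suffices when $\sigma$ is inner. When $\sigma$ is outer, each side of \eqref{main} is glued from two pieces at the prime 2, and we compare the gluings. There our isomorphism involves a choice, and its last step uses Cartan's list. Section 6 says what remains open.

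\section{Review and notation}

\subsection{Groups, representations and induction}

We write $\la\,,\ra_P$ for the inner product on the representation ring $R_P$ of a compact group, and $*$ for duals. The sign character of $\bbZ_2$ is $\delta$.

Let $R'$ be a commutative $R$-algebra which is finitely generated and projective as a module. Call an $R$-linear map $t:R'\to R$ \textit{perfect} if the pairing $t(xy)$ identifies $R'$ with $\mathrm{Hom}_R(R',R)$. Perfection is preserved by base change and composition, and two perfect maps differ by a unit of $R'$.

There is also a \textit{cancellation rule}. Suppose $t_2:R''\to R'$ is perfect, with $R''\ne0$ free over $R'$, and $t_1:R'\to R$ is additive. If $t_1t_2$ is perfect then so is $t_1$. Indeed $t_2$ is onto, $R'$ is a summand of $R''$, and the map $R'\to\mathrm{Hom}_R(R',R)$ becomes an isomorphism after tensoring with $R''$.

We need three sources of perfect maps.
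\begin{itemize}
\item[(P1)] Let $P$ be the product of a simply-connected group and a compact abelian group, and let $T$ be the product of a maximal torus with the abelian factor. Holomorphic induction $\ind_P:R_T\to R_P$ is characterised by
$$\la\ind_Pf,y\ra_P=\la f,y\Delta_P\ra_T\,,\qquad
\Delta_P=\textstyle\prod_{\beta>0}(1-e^{-\beta})\,.$$
The ring $R_T$ has an $R_P$-basis of $|W_P|$ monomials \cite{St}, and $\ind_P$ is perfect \cite[Prop.\,1.6]{KL}.
\item[(P2)] If $X'$ has finite index in an abelian group $X$, the map $\pr:\bbZ[X]\to\bbZ[X']$ which discards the elements outside $X'$ is perfect.
\item[(P3)] Let $R$ be $\bbZ$ or $\bbZ[\sqrt2]$. If $R[X_1,\dots,X_m]/(f_1,\dots,f_m)$ is finite over $R$, then it is free. If it is also reduced, then $x\mapsto\mathrm{Tr}(x/\mathrm{Jac})$ is perfect, where $\mathrm{Jac}=\det(\partial f_i/\partial X_j)$ \cite[Appendix]{MR}.
\end{itemize}

\subsection{Twisted equivariant $K$-theory}

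Let $G$ be compact, connected and simply-connected. The spin Dixmier--Douady bundle on $\mathrm{SO}(\fg)$ is $\mathrm O(\fg)$-equivariant, and is equivariantly trivialised at the identity. Its pull-back $\tau$ to $G$ has class $h^\vee$ on each simple factor \cite{AM}. So $\tK_*^P(G)$ is defined for any compact group $P$ acting on $G$ by automorphisms, and contains the class $[1]$ of the identity.

By Poincar\'e duality $\tK_*^P(G)=K_*^P(\cA)$, for one graded $\mathrm{Aut}(G)$-$C^*$-algebra $\cA$. We use the following facts about such groups (see \cite{RS}).
\begin{itemize}
\item[(K1)] $K^T_*=R_T\otimes_{R_P}K^P_*$ for $T\subset P$ as in (P1). Likewise $K_*^{T'}=R_{T'}\otimes_{R_T}K_*^T$ when $T'\to T$ is a surjection of compact abelian groups with finite kernel.
\item[(K2)] If a finite central subgroup $Z$ of $P$ acts trivially, then $K_*^P$ is graded by the characters of $Z$, and its degree zero part is $K_*^{P/Z}$.
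\item[(K3)] If a $G$-algebra has $K_*^G=0$, then it has $K_*^H=0$ for every homomorphism $H\to G$ with $H$ simply-connected. This is the Hodgkin spectral sequence for the graph $H\subset H\times G$.
\end{itemize}

\head{Theorem 1.} \cite{FHT,M} \textit{We have $\tK_1^G(G)=0$. Group multiplication makes $\tK_0^G(G)$ a ring, equal to $\bbZ[1]$. The ring $R_G$ acts on it through the fusion homomorphism $\epsilon:R_G\to\Ver_0(G)=\bbZ$, which is evaluation at $c=\exp(2\pi i\rho/h^\vee)$.}\medskip

Put $I=\ker\epsilon$. We need a formula for fusion homomorphisms. For a simply-connected group $P$, let $\Pi^P=\prod_{m\ge1}\det(1-q^m\mathrm{Ad})$. If $M$ is an integrable level $k$ module with graded character $\mathrm{ch}\,M$, then
\begin{equation}\label{WK}
\la x,M\ra_{\Ver_k(P)}=\la x,\Pi^P\,\mathrm{ch}\,M\ra_P\big|_{q=1}\qquad(x\in R_P).
\end{equation}
Indeed, for $M$ of highest weight $\mu$, the Weyl--Kac formula makes $\Pi^P\mathrm{ch}\,M$ a sum of terms $\pm q^m\chi_{w\cdot\mu}$, one for each dominant weight in the affine Weyl orbit of $\mu$. These are exactly the characters which the fusion homomorphism sends to $\pm\mu$, with the same signs \cite{Kac}. For a circle and a Fock module of charge $j$, the right side of \eqref{WK} is the coefficient in $x$ of the $j$th character. Writing $\Pi=\Pi^G=\sum_m\Pi_mq^m$, we have in particular
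\begin{equation}\label{eps}
\epsilon(y)=\textstyle\sum_m\la y,\Pi_m\ra_G\,.
\end{equation}

\subsection{Conformal embeddings}

Fix a conformal embedding $H_k\subset L_1$ as in the introduction, with $H$ simply-connected and $V$ irreducible. It defines a connected \'etale algebra $A$ in the level $k$ modular category $\cC$ of $H$. The $A$-modules form a fusion category $\cC_A$, whose local modules are the level 1 modules of $L$ \cite{KO,HKL}. The nimrep is
$$\cN=K_0(\cC_A).$$
In subfactor language this ring is also each of the two chiral systems, and its subring $\Ver_1(L)$ is the \textit{neutral system} \cite{BE,BEK}.

The simple objects are an orthonormal basis of $\cN$, and $\la xy,z\ra=\la y,x^*z\ra$. Alpha-induction $\lambda\mapsto\lambda\otimes A$ gives a ring homomorphism $\alpha:R_H\to\cN$ with $\la\alpha(\lambda),x\ra=\la\lambda,\Res\,x\ra$. Every simple object occurs in some $\alpha(\lambda)$. Both $\cC$ and the local modules lift to the Drinfeld centre of $\cC_A$, the latter with reversed braiding \cite[Cor.\,3.30]{DMNO}. So their classes are central in $\cN$.

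Put $\Gamma=H\times D$, and let $\fp$ be $V$ as a real representation of $\Gamma$. Then $\fh\oplus\fd\subset\mathfrak{so}(\fp)_1$ is conformal. By \cite{GNO}, this is equivalent to $\fg=\fh\oplus\fd\oplus\fp$ being a compact semisimple Lie algebra, with an involution $\sigma$ whose $(-1)$-eigenspace is $\fp$. The group $\Gamma$ acts on the simply-connected group $G$ of $\fg$, with $-1\in D$ acting as $\sigma$.

We extend $\alpha$ to $R_\Gamma$, and describe the Ramond Fock space $F=\cS\otimes\bigwedge(z^{-1}\fp_\bbC[z^{-1}])$, where $\cS$ is the spinor module of $\fp$. At the same time we name a neutral sector $s$ and, when $\dim\fp$ is even, the Euler class $E\in R_\Gamma$ of $\fp$. The decompositions of $F$ are the standard ones \cite{Ha}.
\begin{itemize}
\item[$\bbF=\bbR$.] Put $\alpha(\delta)=-\psi$, where $\psi$ is the vector primary, and let $s$ be a spinor primary. For odd $n$, $F=s$. For even $n$, $F$ has even part $s$ and odd part $\psi s$, and $E=\cS^+-\delta\cS^-$.
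\item[$\bbF=\bbC$.] Put $\alpha(a)=-\Lambda_1^*$, where $a$ is the defining character of $D$. Then $F$ is the sum over $j\in\bbZ$ of $\Lambda_1^j$ tensored with the charge $j$ Fock module, with parity $(-1)^j$. Here $s=1$ and $E=\sum_j(-1)^j\bigwedge^jV$.
\item[$\bbF=\bbH$.] The primaries $\Lambda_0,\dots,\Lambda_n$ have the fusion rules of $\SU(2)_n$. Put $\alpha(a)=-\Lambda_1$, where $a$ is the defining character of $D$. Then $F$ is the sum over $0\le j\le n$ of $\Lambda_{n-j}$ tensored with the $\SU(2)_n$-module of highest weight $j$, with parity $(-1)^j$. Here $s=\Lambda_n$ and $E=\cS^+-\cS^-$.
\end{itemize}
The extended $\alpha$ is a ring homomorphism preserving $*$. When $\dim\fp$ is even, $s$ is invertible. The following is a convenient form of the multiplet formula of \cite{La}.

\head{Proposition 1.} \textit{If $\dim\fp$ is even, then $\la\alpha(x),s\ra=\sum_m\la x,E\,\Pi_m\ra_\Gamma$ for all $x\in R_\Gamma$.}

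\pf The supercharacter of $F$ is $E\prod_{m\ge1}\det_\fp(1-q^m\gamma)$, for $\gamma\in\Gamma$. Multiplying it by the corresponding product for $\fh\oplus\fd$ gives $E\,\Pi$. Take $x=\lambda\otimes\pi$ and apply \eqref{WK} to the decompositions above.

For $\bbF=\bbR$ the right side is $\la\lambda,\Res\,s\ra$ if $\pi=1$, and $-\la\lambda,\Res\,\psi s\ra$ if $\pi=\delta$. For $\bbF=\bbC$ and $\pi=a^j$ it is $(-1)^j\la\lambda,\Res\,\Lambda_1^j\ra$. For $\bbF=\bbH$ it is $\sum_j(-1)^j\la\pi,j\ra\la\lambda,\Res\,\Lambda_j\Lambda_n\ra$. In each case this equals $\la\alpha(\lambda),\alpha(\pi)^*s\ra$.\QED

\section{Inner involutions}

In this section $\sigma$ is inner. This always holds when $\bbF$ is $\bbC$ or $\bbH$.

\subsection{The nimrep}

We start with the embedding $\SU(2)_{10}\subset\Sp(2)_1$. Here $G=G_2$ and $R_\Gamma=\bbZ[x,a]$. The two fundamental characters of $G_2$ restrict to
$$\mathbf 7=x^2-1+xa\,,\qquad\mathbf{14}=x^2+a^2-2+(x^3-2x)a\,,$$
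and $\epsilon(\mathbf 7)=0$, $\epsilon(\mathbf{14})=-1$. The first relation says $a=x^{-1}-x$. The second then gives
\begin{equation}\label{E6}
R_\Gamma/IR_\Gamma=\bbZ[x]\big/\big((x^2-1)(x^4-4x^2+1)\big).
\end{equation}
This is the characteristic polynomial of the $\bbE_6$ diagram.

In general $\Gamma$ maps only to the adjoint group of $G$. Let $\Gamma'$ be the group of pairs $(\gamma,g)\in\Gamma\times G$ which act in the same way on $\fg$. It is an extension of $\Gamma$ by $Z(G)$, with a projection $\phi:\Gamma'\to G$. Put $I_\Gamma=R_\Gamma\cap IR_{\Gamma'}$.

\head{Theorem 2.} \textit{Suppose $\sigma$ is inner. Then $\tK_1^\Gamma(G)=0$. The maps
$$R_\Gamma\to\tK_0^\Gamma(G),\quad x\mapsto x[1]\,,\qquad\qquad\alpha:R_\Gamma\to\cN$$
are both surjective with kernel $I_\Gamma$. Hence there is a unique $R_\Gamma$-module isomorphism $\tK_0^\Gamma(G)\cong\cN$ sending $[1]$ to $1$, and it respects the ring structures inherited from $R_\Gamma$.}

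\pf Let $T$ be the maximal torus of $G$ corresponding to a Cartan subalgebra of $\fh\oplus\fd$, and let $T'=\phi^{-1}(T)$. The semisimple part of $\Gamma$ is simply-connected, so it lifts to $\Gamma'$, and $T'\subset\Gamma'$ is a pair as in (P1). By (K1), the map
$$R_{\Gamma'}\otimes_{R_G}\tK_*^G(G)\to\tK_*^{\Gamma'}(G)$$
becomes an isomorphism after tensoring with the free $R_{\Gamma'}$-module $R_{T'}$. So it is an isomorphism, and by Theorem 1 its target is $R_{\Gamma'}/IR_{\Gamma'}$, in even degree. Applying (K2) to $Z(G)$ proves the statements about $K$-homology.

Define Dirac induction $\phi_!:R_{\Gamma'}\to R_G$ by $\la\phi_!x,y\ra_G=\la x,Ey\ra_{\Gamma'}$. On $T'$ we have $E\Delta_{\Gamma'}=v\Delta_G$, where $\pm v$ is a character. Therefore
$$\phi_!(\ind_{\Gamma'}f)=\ind_G\,\pr(v^{-1}f)\qquad(f\in R_{T'}),$$
with $\pr:R_{T'}\to R_T$. So $\phi_!$ is well defined, and it is perfect by (P1), (P2) and cancellation (compare \cite{LS}). Hence $t=\epsilon\phi_!$ is perfect on $R_{\Gamma'}/IR_{\Gamma'}$.

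By \eqref{eps}, $t(x)=\sum_m\la x,E\,\Pi_m\ra_{\Gamma'}$. This vanishes in the nonzero degrees for $Z(G)$, so $t$ is perfect on the degree zero part $R_\Gamma/I_\Gamma$. By Proposition 1, $t(x)=\la\alpha(x),s\ra$ for $x\in R_\Gamma$.

We claim that $s=\alpha(u)$ for some $u\in R_\Gamma$. This is clear unless $\bbF=\bbR$. In that case choose a one-parameter path in $H$ from the identity to an element acting as $\sigma$. Twisting by this path is an automorphism of affine $\mathfrak{so}(n)$ preserving affine $\fh$. It takes the vacuum of the first to a spinor primary, since the path ends over $-1\in\mathrm{SO}(n)$. It takes the vacuum of the second to a simple-current $\lambda_0$. So $\lambda_0$ occurs in a spinor primary. As $\alpha(\lambda_0)$ is invertible, it equals $s$ or $\psi s$, which proves the claim.

Since $s$ is invertible we obtain
\begin{equation}\label{form}
\la\alpha(x),\alpha(y)\ra=t(uxy^*).
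\end{equation}
If $x\in I_\Gamma$ then $\alpha(x)$ has norm zero, so $\alpha(x)=0$. Conversely, if $\alpha(x)=0$ then $t(xy)=0$ for all $y$, so $x\in I_\Gamma$. Thus $\ker\alpha=I_\Gamma$, and $u$ is a unit modulo $I_\Gamma$, with inverse $u^*$.

By \eqref{form}, the image of $\alpha$ is a unimodular sublattice of $\cN$, hence an orthogonal direct summand. A vector of norm 1 must lie in this summand or in its complement. No simple object is orthogonal to all $\alpha(\lambda)$. So every simple object lies in the image.\QED

The boundary states can be read off from the $K$-group. They are the vectors of norm 1 for \eqref{form} which have positive quantum dimension. Each degree for $Z(G)$ contains a one-dimensional character of $\Gamma'$, so their number is
$$\frac{|\ker(\Gamma\to\mathrm{Aut}\,\fg)|}{|Z(G)|}\cdot\frac{|W_G|}{|W_\Gamma|}\,.$$

\subsection{The full system}

Let $\bbF$ be $\bbC$ or $\bbH$. As in \cite[Sect.\,6.1]{EG2}, let $H\times H$ act on $G\times G$ by $(h,h')(g_1,g_2)=(hg_1h'^{-1},hg_2h'^{-1})$. Let $D$ act by automorphisms on both factors. Pull $\tau$ back by $(g_1,g_2)\mapsto g_1g_2^{-1}$. We say that the neutral system \textit{acts freely} if $\cN$, with its basis, is a direct sum of copies of the regular $\Ver_1(L)$-module.

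\head{Theorem 3.} \textit{We have $\tK^{H\times H\times D}_{\dim G}(G\times G)\cong\cN\otimes_{\Ver_1(L)}\cN$. If the neutral system acts freely, this ring is the full system, and the two copies of $R_H$ act by the two alpha-inductions.}

\pf By (K2) we may replace $D$ by a connected finite cover which maps to $G$, and take the degree zero part at the end. The right-hand copy of $G$ acts freely on $G\times G$ with quotient $G$. So $\tK_*^{G\times G}(G\times G)$ is $\bbZ$, in degree $\dim G$, and both copies of $R_G$ act through $\epsilon$. As in the proof of Theorem 2, $\tK_*^{\Gamma\times\Gamma}(G\times G)$ is then the tensor square of $\tK_0^\Gamma(G)$.

The quotient of $D\times D$ by the diagonal is the unit sphere of a representation whose Euler class is $a\otimes1-1\otimes a$, up to a unit. Its Gysin sequence turns the tensor square into the tensor square over $R_D$. Since $\alpha(R_D)=\Ver_1(L)$, the first statement follows from Theorem 2.

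The full system contains two commuting based copies $x\mapsto x^\pm$ of $\cN$. They meet in the neutral system, and every sector occurs in some product $x^+y^-$ \cite{BE,BEK}. Hence
$$\la x^+y^-,x'^+y'^-\ra=\la(x'^*x)^+,(y'y^*)^-\ra
=\textstyle\sum_\beta\la x,x'\beta\ra\la y',\beta y\ra\,,$$
where $\beta$ runs over the neutral sectors. Let $x$ run over the simple objects and $y$ over one generator of each regular summand. The elements $x\otimes y$ form a basis of $\cN\otimes_{\Ver_1(L)}\cN$. Their images $x^+y^-$ are orthonormal, so they are distinct sectors, and they exhaust the full system.\QED

In \eqref{E6} the neutral system has rank 3 and acts freely, with generators $1$ and $x$. So the twelve-dimensional full system of $\bbE_6$ is $\tK_0^{\SU(2)^3}(G_2\times G_2)$.

\section{Outer involutions}

Now $\bbF=\bbR$, $\Gamma=H\times\la\sigma\ra$ and $d=\rk G-\rk H\ge1$. The adjoint embeddings, with $G=H\times H$, belong here. The ring $\cN$ can be noncommutative, as for $\SU(4)_4$ \cite{Xu}, so $\alpha$ need not be surjective.

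\head{Theorem 4.} \textit{Suppose $\sigma$ is outer. Then $\tK_1^\Gamma(G)=0$, and there is an isomorphism of $R_\Gamma$-modules $\tK_0^\Gamma(G)\cong\cN$ sending $[1]$ to $1$.}\medskip

Each side is a fibre product of a part where $\delta=-1$ and a part where $\delta=1$. Sections 4.1--4.3 identify both of the first parts with one explicit ring. Section 4.4 matches the second parts.

\subsection{The coset $G\sigma$ at level zero}

Put $\tG=G\rtimes\la\sigma\ra$. The fixed group $G^\sigma$ is connected, so it is the image of $H$. Let $T_H$ be a maximal torus of $H$, with image $T_0$. Its centraliser $T$ is a maximal torus of $G$; put $\tT=T\rtimes\la\sigma\ra$. Choose $\sigma$-stable positive roots.

The fundamental characters of $G$ consist of $\rk H-d$ characters $x_i$ fixed by $\sigma$, and $d$ exchanged pairs $y_j,y_j'$. The members of a pair agree on $H$, and $\epsilon(y_j)=\epsilon(y'_j)=:b_j$. The ring
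$$B=R_H/IR_H=R_H/(x_i-\epsilon(x_i),\ y_j-b_j)$$
is finite over $\bbZ$, because $R_H$ is finite over $R_G$. By (P3) it is free.

For a $\sigma$-stable connected subgroup $P$ of $G$, let $R(P\sigma)$ be the ring of restrictions to $P\sigma$ of virtual characters of $P\rtimes\la\sigma\ra$. It has an orthonormal basis labelled by the $\sigma$-invariant irreducibles of $P$. The subscript `$\loc$' will mean that $1-\delta$ is inverted. Thus $(R_{P\rtimes\la\sigma\ra})_\loc=R(P\sigma)[\half]$.

By induction on highest weights, $R(G\sigma)$ is a polynomial ring. Its generators are $x_i^\sigma$, coming from an extension of $x_i$ to $\tG$, and $z_j$, coming from $y_jy_j'$ with $\sigma$ acting by the flip. Map $R(G\sigma)$ to $R_H$ by $y\mapsto y(\cdot\,\sigma)$. Then
\begin{equation}\label{xz}
x_i^\sigma\equiv x_i\pmod 2\,,\qquad z_j=y_j^2-2\textstyle\bigwedge^2y_j\qquad\text{in }R_H.
\end{equation}
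Define $\epsilon^\sigma:R(G\sigma)\to\bbZ$ by $\epsilon^\sigma(y)=\sum_m\la y,\Pi_m\ra_{G\sigma}$. This is the trace of $\sigma$ on a virtual vector space whose dimension is \eqref{eps}. So $\epsilon^\sigma(x_i^\sigma)\equiv\epsilon(x_i)$ and $\epsilon^\sigma(z_j)\equiv b_j^2$ modulo 2.

Let $\Theta$ be the supercharacter on $T\sigma$ of the exterior algebra of $\hat\fn=\fn^-\oplus z^{-1}\fg_\bbC[z^{-1}]$. Thus $\Theta=\Delta^\sigma\Pi$, where $\Delta^\sigma(t)=\det_{\fn^-}(1-t\sigma)$. By \cite{GL}, the $T$-weights of the homology of $\hat\fn$ are the weights $w\cdot0$ for the affine Weyl group at level zero, each occurring once. So $\Theta$ involves only the $\sigma$-fixed weights among these, and we may set $q=1$ in it.

\head{Lemma 1.} \textit{The map $\epsilon^\sigma$ is a ring homomorphism. The group $\tK_*^{\tG}(G)_\loc$ is free of rank one over $\bbZ[\half]$ with basis $[1]$, and $R(G\sigma)$ acts on it through $\epsilon^\sigma$.}

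\pf We adapt the proof of Theorem 1 given in \cite{M}. Let $\Sigma$ be the alcove which parametrises the conjugacy classes of $G$. Over $\Sigma\setminus\Sigma^\sigma$ all stabilisers in $\tG$ lie in $G$, so this part disappears on localising. The set $\Sigma^\sigma$ is a simplex. Its open faces are labelled by the proper $\sigma$-stable sets $J$ of nodes of the affine diagram. The stabiliser along the face $J$ is $G_J\rtimes\la\sigma\ra$, where $G_J\supset T$ has simple roots $J$.

Filter by skeleta. For the group $G$, the $E^1$-term is a sum of rings $R_{G_J}$, and $d^1$ is an alternating sum of holomorphic inductions \cite{M}. This persists for $\tG$. Indeed, contracting $\Sigma^\sigma$ to the origin trivialises $\tau$ equivariantly on $G/T\times\Sigma^\sigma$. The $K$-homology of a conjugacy class is a group of projective representations of $G_J\rtimes\la\sigma\ra$. The trivialisation and the complex structures on $G/T$ and $G_J/T$ split the corresponding central extension over $\tT$. By \cite{M} the splitting extends from $T$ to $G_J$. It does so uniquely, hence $\sigma$-invariantly. For the resulting splitting, push-forward from $G/T$ is holomorphic induction $\ind_J$. So the localised $E^1$-term is $C[\half]$, where $C=\bigoplus_JR(G_J\sigma)$.

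A basis of $C$ consists of the elements $(J,\mu)=\ind_J(e^\mu)$, with $\mu$ $\sigma$-fixed and $J$-dominant. If $J\subset J'$ and $\mu$ is $J'$-dominant, induction sends $(J,\mu)$ to $(J',\mu)$. Otherwise Borel--Weil--Bott gives $0$ or $\pm(J',\mu')$ with $|\mu'|<|\mu|$. Filter $C$ by $|\mu|$. The associated graded complex is a direct sum over $\mu$.

For $\mu\ne0$, the nodes at which $\mu$ is dominant form a nonempty proper $\sigma$-stable set. The summand for $\mu$ is the Koszul complex on the $\sigma$-orbits in this set, and is acyclic. The summand for $\mu=0$ is the chain complex of $\Sigma^\sigma$. So the homology of $C$ is $\bbZ$, in degree 0, generated by $1\in R(G\sigma)$ at the origin. The ring $R(G\sigma)$ acts on it through some homomorphism $\epsilon'$.

It remains to show $\epsilon'=\epsilon^\sigma$. For each $J$, the algebra $\hat\fn$ is the sum of the negative root spaces of $G_J$ and a graded representation of $G_J\rtimes\la\sigma\ra$ with finite-dimensional pieces. So $\Theta$ is the Weyl denominator of $G_J\sigma$ times a series in $R(G_J\sigma)$. Hence the functional $\la\cdot\,,\Theta\ra$ on $R(T\sigma)$ factors through each of the surjections $\ind_J$. It therefore defines a functional on $H_0(C)$. At the origin this functional is $\epsilon^\sigma$, and $\epsilon^\sigma(1)=1$.\QED

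Write $\ind^\sigma:R(T\sigma)\to R(G\sigma)$ for holomorphic induction, so that $\la\ind^\sigma f,y\ra=\la f,y\Delta^\sigma\ra$. The involution $\sigma$ is a diagram automorphism composed with an element of $T_0$ of finite order. Translate by that element, and adjoin roots of unity to the scalars. By Jantzen's character formula \cite{Ja}, $\ind^\sigma$ then becomes holomorphic induction for a simply-connected group with Weyl group $W^\sigma$, whose weights are the $\sigma$-fixed weights of $G$. So by (P1), $R(T\sigma)$ is free of rank $|W^\sigma|$ over $R(G\sigma)$, and $\ind^\sigma$ is perfect.

\subsection{The nimrep}

Let $\cO=\bbZ[\sqrt2]$, and let $B^\sigma$ be the quotient of $R_H$ by the ideal generated by $\ker\epsilon^\sigma$. Give $\cN/(\psi-1)$ the positive definite form $\la x,y\ra_+=\la x,(1+\psi)y\ra$. Put $\tilde s=s$ for even $n$ and $\tilde s=s/\sqrt2$ for odd $n$. For $x\in R_H$ define
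$$t^\sigma(x)=\la\alpha(x),\tilde s\ra_+\,.$$

\head{Lemma 2.} \textit{\textbf{(a)} The map $2^{-d/2}t^\sigma$ descends to a perfect map $B^\sigma\to\bbZ$.}

\noindent\textit{\textbf{(b)} The map $\alpha$ embeds $B^\sigma$ in $\cN/(\psi-1)$, and $B^\sigma$ is reduced. We have $\la\alpha(x),1\ra_+=t^\sigma(ux)$ for some $u\in B^\sigma\otimes\bbC$ with $u^2=1$.}

\noindent\textit{\textbf{(c)} If $f\in I$, then $\psi\,\alpha(f)=\alpha(f)$.}

\pf (a) The zero weight of $\fp$ has multiplicity $d$. Put $E^\sigma=2^{d/2}\prod_\beta(e^{\beta/2}+e^{-\beta/2})$, where $\beta$ runs over the positive weights of $\fp$, and let $\rho_\fp$ be their half-sum. This is the character of $\cS$, multiplied by $\sqrt2$ when $n$ is odd. As in Proposition 1, \eqref{WK} gives $t^\sigma(x)=\sum_m\la x,E^\sigma\Pi_m(\cdot\,\sigma)\ra_H$. That is,
\begin{equation}\label{dirac}
t^\sigma=\epsilon^\sigma\phi_!\,,\qquad\text{where}\quad\la\phi_!x,y\ra_{G\sigma}=\la x,E^\sigma y\ra_H\,.
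\end{equation}
On $T_H$ we have $E^\sigma\Delta_H=2^{d/2}e^{\rho_\fp}\Delta^\sigma$. The $\sigma$-fixed weights of $G$ restrict to a lattice of finite index in the weights of $H$. Hence
$$\phi_!(\ind_Hf)=2^{d/2}\,\ind^\sigma\pr(e^{-\rho_\fp}f).$$
Now apply (P2), cancellation, and base change along $\epsilon^\sigma$.

(b) View $\Ver_k(H)\otimes\bbC$ as the functions on the points $t_\mu=\exp(2\pi i(\mu+\rho_H)/(k+h_H^\vee))$. Its inner product has weights $S_{1\mu}^2$. The branching coefficients $b_{\beta\mu}$ intertwine the $S$-matrices of $H_k$ and $\Spin(n)_1$. This gives
$$\Res(1+\psi)(t_\mu)=\frac{b_{1\mu}+b_{\psi\mu}}{S_{1\mu}}\,,\qquad
\Res((1+\psi)\tilde s)(t_\mu)=\frac{b_{1\mu}-b_{\psi\mu}}{S_{1\mu}}\,.$$
Conformal weights show that $b_{1\mu}b_{\psi\mu}=0$. So $\la\alpha(\cdot),1\ra_+$ and $t^\sigma$ are sums of evaluations at the same points, with coefficients which agree up to sign. The ideal of characters vanishing at these points is the radical of both pairings. For the first pairing the radical is the kernel of $R_H\to\cN/(\psi-1)$. For the second, by (a), it is the kernel of $R_H\to B^\sigma$. This proves (b).

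(c) The same intertwining shows that $\Res(1-\psi)$ vanishes at $t_\mu$ unless $\mu$ occurs in $F$. Now $\Delta_H\Pi^H\mathrm{ch}\,F$ is a constant multiple of $e^{\rho_\fp}\Theta$. So if $\mu$ occurs in $F$, then $\mu+\rho_H$ is the restriction of a $\sigma$-fixed weight $w\cdot0+\rho$. The basic forms of $G$ and $H$, multiplied by $h^\vee$ and $k+h_H^\vee$ respectively, are both half the Killing form of $\fg$. Thus $t_\mu$ maps to $\exp(2\pi i(w\cdot0+\rho)/h^\vee)$, which is conjugate to $c$.

It follows that $f\,\Res(1-\psi)=0$ for $f\in I$. Hence $\la(1-\psi)\alpha(f),\alpha(f)\ra=0$. Since $(1-\psi)/2$ is an orthogonal projection, $(1-\psi)\alpha(f)=0$.\QED

We remove the factor $2^{d/2}$ by adjoining the elements $(y_j-b_j)/\sqrt2$. Let $\tB$ be the quotient of $(R_H\otimes\cO)[\eta_1,\dots,\eta_d]$ by
\begin{equation}\label{rel}
x_i^\sigma-\epsilon^\sigma(x_i^\sigma),\quad
y_j-b_j-\sqrt2\,\eta_j,\quad
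\eta_j^2+\sqrt2\,b_j\eta_j-\textstyle\bigwedge^2y_j+\half\big(b_j^2-\epsilon^\sigma(z_j)\big).
\end{equation}
Grade $\tB=\tB^0\oplus\tB^1$ by making $\sqrt2$ and the $\eta_j$ odd.

\head{Lemma 3.} \textit{The ring $\tB$ is an $\cO$-order in $B^\sigma\otimes\cO[\half]$, and $t^\sigma:\tB\to\cO$ is perfect. The quotient $\tB/\sqrt2\tB$ is free over $B/2B$ on the square-free monomials in the $\eta_j$. In particular $\rk B^\sigma=2^d\,\rk B$.}

\pf By \eqref{xz}, twice the third relation in \eqref{rel} is $z_j-\epsilon^\sigma(z_j)$, modulo the second. So $\tB[\half]=B^\sigma\otimes\cO[\half]$, and $\tB$ is finite over $B^\sigma$. There are as many relations as polynomial variables, so $\tB$ is free over $\cO$ by (P3). It is reduced by Lemma 2(b).

The Jacobian of \eqref{rel} is $\pm(\sqrt2)^d2^{-d}$ times the Jacobian of the relations of $B^\sigma$. By Lemma 2(a) and (P3), $t^\sigma(x)=2^{d/2}\mathrm{Tr}(vx/\mathrm{Jac}_{B^\sigma})$ for a unit $v$ of $B^\sigma$. Thus $t^\sigma(x)=\pm\mathrm{Tr}(vx/\mathrm{Jac}_{\tB})$, which is perfect on $\tB$.

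Modulo $\sqrt2$, the first two families in \eqref{rel} define $B/2B$. The third expresses each $\eta_j^2$ as an element of that ring.\QED

Put $\Omega=\tB^0/\sqrt2\tB^1$. It is free over $B/2B$ on the $2^{d-1}$ square-free monomials of even degree. Let $\cN^\psi$ be the ideal of elements of $\cN$ fixed by $\psi$, and put $\cN_-=\cN/\cN^\psi$. By Lemma 2(c) this is a $B$-algebra.

\head{Proposition 2.} \textit{The map $\alpha$ extends to an isomorphism $\tB^0\cong\cN/(\psi-1)$. This identifies $\Omega$ with $\cN_-/2\cN_-$, and $\cN=\tB^0\times_\Omega\cN_-$.}

\pf Write $X$ for simple objects moved by $\psi$, and $Y$ for those fixed by it. Inside $(\cN/(\psi-1))\otimes\cO[\half]$, let $\tN$ be the $\cO$-span of the classes $X$ and $Y/\sqrt2$. These are orthonormal for $\la\,,\ra_+$. Make $X$ even and $Y/\sqrt2$ odd, so that $\tN^0=\cN/(\psi-1)$.

The ideal $\cN^\psi$ has basis $X+\psi X$, $Y$, and it maps isomorphically onto $\sqrt2\tN^1$. So $\cN$ is the fibre product of $\tN^0$ and $\cN_-$ over $\tN^0/\sqrt2\tN^1=\cN_-/2\cN_-$. We must show $\tN=\tB$.

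First, $\tN$ is a ring. The products $XY$ and $YX$ lie in $\cN^\psi$. For $YY'$ we use a standard feature of fermion condensation \cite{ALW}. The object $\psi$ is central with self-braiding $-1$, so morphisms $\psi M\to M$ may be viewed as odd endomorphisms of $M$. Each of $Y,Y'$ has an odd involution, and these give anticommuting odd involutions $\iota,\iota'$ of $YY'$. The two eigen-objects of the even involution $i\iota\iota'$ are exchanged by $\iota$. Hence $YY'\in(1+\psi)\cN$, and $YY'/2\in\tN^0$.

By Lemma 2(c), $\alpha(y_j-b_j)/\sqrt2$ lies in $\tN^1$. So $\alpha$ embeds $\tB$ in $\tN$ as a graded subring. This subring is stable under $*$, because duality permutes the pairs $\{y_j,y'_j\}$. The functional $\la\cdot\,,1\ra_+$ is $\cO$-valued on $\tB$. By Lemma 3, the element $u$ of Lemma 2(b) therefore lies in $\tB$, where it is a unit. Thus $\tB$ is unimodular for $\la\,,\ra_+$, and is an orthogonal summand of $\tN$.

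Two totally nonnegative algebraic integers with sum 1 are 0 and 1. So each basis vector of $\tN$ lies in $\tB$ or is orthogonal to it. None is orthogonal to all $\alpha(\lambda)$, and hence $\tB=\tN$.\QED

\subsection{The $K$-homology}

\head{Lemma 4.} \textit{The group $U_*=\tK_*^H(G)$ is isomorphic to $B\otimes\bigwedge^*\bbZ^d$ as a graded $R_H$-module, with $[1]$ corresponding to $1$.}

\pf The elements $x_i-\epsilon(x_i)$, $y_j-b_j$, $y_j'-y_j$ generate $I$, and are polynomial generators of $R_G=KK^G(\bbC,\bbC)$. Let $\mathcal K$ be the tensor product of their mapping cones in $KK^G$. Then $K_*^G(\mathcal K)=\bbZ$.

The product of Theorem 1 is given by a class in $KK^G(\cA\otimes\cA,\cA)$ with unit $[1]$. Since $I$ kills $[1]$, it kills the identity of $\cA$. So $[1]:\bbC\to\cA$ extends, one cone at a time, to a morphism $\mathcal K\to\cA$. This is an isomorphism on $K_*^G$, and hence on $K_*^H$ by (K3).

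In $R_H$ the elements $x_i-\epsilon(x_i)$, $y_j-b_j$ define the complete intersection $B$, and the $d$ elements $y_j'-y_j$ vanish. Therefore $K_*^H(\mathcal K)=B\otimes\bigwedge^*\bbZ^d$.\QED

\head{Lemma 5.} \textit{The $R_H[\half]$-module $\tK_*^\Gamma(G)_\loc$ is generated by $[1]$.}

\pf By Lemma 1 the corresponding statement holds for $\tG$. We pass in turn to $\tT$, to $T_0\times\la\sigma\ra$, and to $\Gamma$.

The Bruhat cells of $G/T$ are exchanged in pairs by $\sigma$, except for $|W^\sigma|$ cells which are complex representations of $\tT$. So
$$K_{\tG}(G/T\times G/T)_\loc=K_{\tT}(G/T)_\loc$$
is free of rank $|W^\sigma|$ over $R(T\sigma)[\half]$. A basis of $R(T\sigma)$ over $R(G\sigma)$ gives $|W^\sigma|$ elements of this module. Their Gram matrix for the push-forward pairing is invertible, because $\ind^\sigma$ is perfect. They are therefore a basis. In particular the class of the diagonal has the form $\sum f_i\boxtimes g_i$.

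Every $\xi$ in $K_*^{\tT}(\cA)_\loc=K_*^{\tG}(\cA\otimes C(G/T))_\loc$ then equals $\sum f_i\,\pi_!(g_i\xi)$, where $\pi_!$ is push-forward along $G/T$. So $[1]$ generates for $\tT$.

Let $\omega_j,\omega'_j$ be the highest weights of $y_j,y_j'$. The group $\tT$ acts on $\prod_j\mathbb P(\bbC_{\omega_j}\oplus\bbC_{\omega'_j})$, with $\sigma$ exchanging the summands. The product of the equators is the orbit $\tT/(T_0\times\la\sigma\ra)$, and all other points have stabiliser inside $T$. Localisation and the projective bundle theorem show that $[1]$ generates for $T_0\times\la\sigma\ra$. By (K1) it generates for $T_H\times\la\sigma\ra$, and then for $\Gamma$.\QED

\head{Proposition 3.} \textit{We have $\tK_1^\Gamma(G)=0$. There is an isomorphism of $B$-modules $U_0/2U_0\cong\Omega$ for which $\tK_0^\Gamma(G)=\tB^0\times_\Omega U_0$. Here $\delta$ acts as $(-1,1)$, and $[1]$ corresponds to $(1,[1])$.}

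\pf For $P=\Gamma$ or $\tG$, let $\bbR^-$ be the sign representation, and put
$$M(P)=\textstyle\bigoplus_{l,i\in\bbZ_2}M^l_i\,,\qquad M_i^l=K_i^P\big(\cA\otimes C_0((\bbR^-)^l)\big).$$
The index $l$ is periodic by the Thom isomorphism. Restriction to the origin of $\bbR^-$ gives an operator $e:M_i^{l+1}\to M_i^l$ with $e^2=1-\delta$. It vanishes on restriction to the identity component $P_0$. Since $1+\delta$ is induced from $P_0$, we have $(1+\delta)e=0$. So $M=M(P)$ is a module over
$$\bbK=\bbZ[e]/(e^3-2e)=\cO\times_{\bbZ/2}\bbZ\,,\qquad e=(\sqrt2,0).$$
As $\bbR^-\setminus0=P/P_0\times\bbR$, there are exact sequences
$$M^{l+1}_i\xrightarrow{\ e\ }M_i^l\to K^{P_0}_{i+l}(\cA)\to M_{i+1}^{l+1}\xrightarrow{\ e\ }M^l_{i+1}\,.$$
Summing them gives
\begin{equation}\label{smith}
0\to M/eM\to K_*^{P_0}(\cA)^{\oplus2}\to\ker e\to0\,.
\end{equation}

\textit{Step 1: the localisation.} The representation $\fp\oplus(\bbR^-)^n$ of $\Gamma$ is $\mathrm{Spin}^c$. Apply its Thom isomorphism, take the invariants of the finite kernel of $\Gamma\to\tG$, and take the index along $G/G^\sigma$. This defines a $\bbK$-linear Dirac induction $M(\Gamma)\to M(\tG)$.

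By Lemma 1, $M(\tG)_\loc=\cO[\half]$. We claim that $x[1]$ maps to $t^\sigma(x)$ in this ring, up to an overall sign. By Bott's formula \cite{Bo}, the index of a homogeneous symbol is adjoint to restriction, applied to the value of the symbol at the origin. For even $n$ that value is $x(\cS^+-\delta\cS^-)$, which is $xE^\sigma$ on $H\sigma$. For odd $n$ use $ex$ in place of $x$. The value is then $x\cS(1-\delta)$, which is $\sqrt2\,xE^\sigma$ on $H\sigma$. In both cases the claim follows from \eqref{dirac} and the projection formula.

By Lemmas 1 and 5, $M(\Gamma)_\loc$ is a quotient of $B^\sigma\otimes\cO[\half]=\tB[\half]$. The perfect map $t^\sigma$ factors through this quotient. So $M(\Gamma)_\loc=\tB[\half]$, and it lies in degree $i=0$.

\textit{Step 2: $M$ is projective over $\bbK$.} For both groups $P$ we now know that $K_*^{P_0}(\cA)$ is free of some rank $m$, and that $M_\loc$ is free of rank $2m$ over $\bbZ[\half]$. For $\Gamma$ this uses Lemmas 3 and 4.

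The module $M$ is finite over the noetherian ring $R_P$. Its $e$-power torsion is finite over $\bbZ$ by \eqref{smith}. Its image in $M_\loc$ is finite over $B^\sigma$ or $\bbZ$. So $M$ is a finitely generated abelian group.

Hence $M/eM$ and $\ker e$ have the same rank, and \eqref{smith} shows that $M/eM$ is free of rank $m$. As $e^3-2e$ has distinct roots, $M$ has rank $3m$. The ring $\bbK_{(2)}$ is local, so by Nakayama's lemma $M_{(2)}$ has $m$ generators. Comparing ranks, it is free. Away from 2 we have $M[\half]=M_\loc\oplus(M/eM)[\half]$, which is also free.

Thus $M$ is projective. Its summand with $i=1$ vanishes after localisation, so it is zero, since $\mathrm{Spec}\,\bbK$ is connected. In particular $\tK_1^\Gamma(G)=0$, and $M/eM=K_*^{P_0}(\cA)$. For $P=\tG$, the class $[1]$ generates both $M/eM$ and $M_\loc$, so it is a basis of $M(\tG)$ over $\bbK$.

\textit{Step 3: the lattice.} Take $P=\Gamma$. By projectivity, $\widetilde M=M/(e^2-2)M$ embeds in $M_\loc=\tB[\half]$, and $M$ is the fibre product of $\widetilde M$ and $U_*$ over $\widetilde M/\sqrt2\widetilde M=U_*/2U_*$.

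By Lemma 4, $y_j-b_j$ kills $M/eM$. So $\eta_j$ preserves $\widetilde M$, which is therefore a $\tB$-module containing $\tB$. Since $M(\tG)=\bbK$, Step 1 gives $t^\sigma(\widetilde M)\subset\cO$. Perfection of $t^\sigma$ on $\tB$ now forces $\widetilde M=\tB$. The part with $l=0$ gives the proposition.\QED

\subsection{Gluing}

On $\cN=\tB^0\times_\Omega\cN_-$, the element $\alpha(\delta)=-\psi$ also acts as $(-1,1)$. By Propositions 2 and 3, we need a $B$-module isomorphism $U_0\to\cN_-$ which preserves the unit class and induces the identity on $\Omega$. So the next lemma completes the proof of Theorem 4.

\head{Lemma 6.} \textit{Let $Q$ be $U_0$ or $\cN_-$. The monomial basis of $\Omega=Q/2Q$ lifts to a $B$-basis of $Q$, in which the empty monomial lifts to the unit class.}

\pf The group $Q$ is free over $\bbZ$. By Nakayama's lemma and a rank count, any lift of the monomials is a basis of $Q_{(2)}$ over $B_{(2)}$. In particular $B\cong B\cdot1\subset Q$. The lemma follows if $B$ has the following property:
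\begin{itemize}
\item[$(*)$] $B[\half]$ is a maximal order in a product of number fields, $\mathrm{Pic}\,B=0$, and $B^\times\to(B/2B)^\times$ is onto.
\end{itemize}
Indeed, $Q/B$ is then torsion-free. For $U_0$ this is Lemma 4. For $\cN_-$ it holds at odd primes because the saturation of $B$ in $\cN_-$ is an order. So $Q/B$ is projective of constant rank. It is free, since $B$ is one-dimensional with trivial Picard group. Over the finite ring $B/2B$, matrices of determinant 1 are products of elementary ones. With $(*)$, this shows that every basis of the reduction of $Q/B$ lifts. Lift further to $Q$, and correct by multiples of 1.

We go through Cartan's list of irreducible outer symmetric pairs \cite{He}.

\smallskip(i) \textit{$(G,H)$ is $(H\times H,H)$, $(\SU(2m),\Sp(m))$ or $(E_6,F_4)$.} Restriction $R_G\to R_H$ is onto, so $B=\bbZ$ and $(*)$ holds.

\smallskip(ii) \textit{$(G,H)=(\SU(N),\Spin(N))$.} The ideal $I$ is generated by the exterior powers $\bigwedge^i\bbC^N$, $0<i<N$. The formulas for products of spinor characters give the following.
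\begin{itemize}
\item For odd $N$, $B=\bbZ[\cS]/(\cS^2-1)=\bbZ\times_{\bbZ/2}\bbZ$. The unit $\cS$ generates $(B/2B)^\times$.
\item For $N\equiv2$ (mod 4), the relations are $\cS^+\cS^-=1$ and $(\cS^+)^2+(\cS^-)^2=0$, so $B=\bbZ[\zeta_8]$. The units $\zeta_8$ and $1+\sqrt2$ generate $(B/2B)^\times$, which has order 8.
\item For $N\equiv0$ (mod 4), the relations are $\cS^+\cS^-=0$ and $(\cS^+)^2+(\cS^-)^2=2$, so $B=\cO\times_{\bbZ/2}\cO$. The units $1+\cS^\pm$ generate $(B/2B)^\times$, which has order 8.
\end{itemize}
The ring $\bbZ[\zeta_8]$ is principal. A fibre product of two principal ideal domains over $\bbZ/2$ has trivial Picard group, by the Mayer--Vietoris sequence. So $(*)$ holds.

\smallskip(iii) \textit{$(G,H)=(E_6,\Sp(4))$.} Here $d=2$, and $H\to G$ has kernel of order 2. The $\sigma$-fixed weights have index $2\cdot2^d$ in the weights of $H$, and $|W^\sigma|/|W_H|=3$. So $\rk B^\sigma=24$ and $\rk B=6$.

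The $H$-dominant $W^\sigma$-translates of $\rho$ are $l=(11,5,3,1)$, $(10,6,4,2)$, $(9,7,5,1)$. The corresponding elements of $\Sp(4)$ have eigenvalues $e^{\pm\pi il_j/12}$. They and their negatives map to conjugates of $c$. On these six elements the defining character $x$ takes the values $\pm2\cos\frac\pi{12}$, $\pm1$, $\pm2\cos\frac{5\pi}{12}$. Thus $B$ contains the ring \eqref{E6} with finite index, and $x$ is a unit.

All our modules are graded by the action of $-1\in\Sp(4)$, and for this grading the $\eta_j$ are even and $x$ is odd. So $Q=B\otimes_{B_{\rm ev}}Q_{\rm ev}$, and it suffices to check $(*)$ for $B_{\rm ev}$. This is an order in $\bbQ\times\bbQ(\sqrt3)$ containing $x^2=(1,2+\sqrt3)$. It is therefore $\bbZ\times_{\bbZ/2}\bbZ[\sqrt3]$ or $\bbZ\times\bbZ[\sqrt3]$. In both cases the Picard group is trivial, and $x^2$ generates the units modulo 2.

\smallskip(iv) \textit{$G=\Spin(2r+2)$ and $\fh=\mathfrak{so}(2p+1)\oplus\mathfrak{so}(2r-2p+1)$.} Here $d=1$, so $U_0=B$, and $\cN_-$ has the same rank as $B$. The integral form $\la x,(1-\psi)y\ra$ is defined on $\cN_-$. To prove $\cN_-=B$ it suffices to show that $t'(x)=\la\alpha(x),1-\psi\ra$ is perfect on $B$.

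The virtual module $1-\psi$ has character $\prod_{m\ge1}\det_\fp(1-q^{m-1/2}h)$. So \eqref{WK} gives $t'(\ind_Hf)=\la f,\Theta'\ra$, where $\Theta'$ is the denominator of the $\sigma$-twisted loop algebra of $\fg$. That algebra has type $D_{r+1}^{(2)}$. Deleting an end node gives a Levi subalgebra, which is the Lie algebra of a subgroup $G_0=\Spin(2r+1)$ of $G$ with maximal torus $T_0$. Factorising $\Theta'$ as in the proof of Lemma 1, we get
$$t'(\ind_Hf)=\epsilon_0(\ind_{G_0}\pr f),$$
where $\pr:R_{T_H}\to R_{T_0}$, and $\epsilon_0:R_{G_0}\to\bbZ$ is additive with $\epsilon_0(1)=1$.

By Lemma 2(c), $\epsilon_0$ kills $IR_{G_0}$. As $R_G\to R_{G_0}$ is onto, $\epsilon_0$ is the quotient map to $R_{G_0}/IR_{G_0}=\bbZ$. Thus $t'\,\ind_H$ is perfect on $R_{T_H}/IR_{T_H}$ by base change, and $t'$ is perfect on $B$ by cancellation.\QED

In particular the nimrep has rank $3\cdot2^{d-1}\,\rk B$.

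\section{The A-D-E nimreps of SU(2)}

The modular invariants of SU(2) at level $h-2$ correspond to the A-D-E diagrams with Coxeter number $h$ \cite{CIZ}, and these diagrams are the graphs of their nimreps. The $\bbE_8$ invariant comes from an embedding into an exceptional group, and the $\bbE_7$ invariant is not a conformal embedding. Nevertheless Theorem 2 contains both.

Let $G$ be simply-connected of type $D_r$ ($r\ge4$) or $E_r$, with Coxeter number $h$ and highest root $\theta$. Let $D\cong\SU(2)$ be the subgroup of $\theta$, and let $H$ be the simply-connected group whose roots are those orthogonal to $\theta$. This is a quaternionic symmetric pair, with $V=\bbH^{h-2}$. It gives a conformal embedding of $H$ in $\Sp(h-2)_1$, and hence a category $\cC_A$.

\head{Theorem 5.} \textit{\textbf{(a)} The group $\tK_0^{H\times D}(G)$ has an orthonormal basis, unique up to signs. With suitable signs, the defining representation of $D$ acts by the adjacency matrix of the disjoint union of the Dynkin diagram of $G$ and $r$ copies of $\bbA_{h-1}$.}

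\noindent\textit{\textbf{(b)} The category $\cC_A$ is a module category for $\SU(2)$ at level $h-2$, and its indecomposable summands have these $r+1$ graphs.}

\noindent\textit{\textbf{(c)} Forgetting the $D$-equivariance gives a surjection onto $\tK_0^H(G)\cong Z(G)\oplus\bbZ_h^r$. It maps the summand of the Dynkin diagram onto $Z(G)$.}

\pf By Theorem 2 the $K$-group is $\cN=R_\Gamma/IR_\Gamma$, and $a$ acts as $-\Lambda_1$. The algebra $\cN\otimes\bbC$ is semisimple. So the eigenvalues of $a$ are its values on the conjugacy classes of $\Gamma$ which map to the class of $c$.

The Weyl group of $\Gamma$ is the stabiliser of $\pm\theta$. Its orbits on the points $\exp(2\pi iw\rho/h)$ therefore correspond to the positive roots $\beta=\pm w^{-1}\theta$. The kernel of $\Gamma\to G$ has order 2 and projects onto the centre of $D$. So each positive root $\beta$ contributes the two eigenvalues
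$$\pm2\cos(\pi\,\mathrm{ht}(\beta)/h).$$
The number of roots of height $m$ is the number of exponents of $G$ which are at least $m$ \cite{Ko}. The exponents are symmetric under $m\mapsto h-m$. So the number of roots of height $h-m$ is the number of exponents which are at most $m$. Adding, for $0<m<h$ the eigenvalue $2\cos(\pi m/h)$ has multiplicity
\begin{equation}\label{mult}
r+(\text{the multiplicity of $m$ as an exponent of $G$}).
\end{equation}
The same holds for $\Lambda_1$, by symmetry.

Each component of the graph of $\Lambda_1$ has norm $2\cos(\pi/h)$, since the quantum dimensions form a positive eigenvector. As $h$ is even, the component is an A-D-E diagram with Coxeter number $h$. The spectra of these diagrams are linearly independent: the exponent 2 occurs only in type $A$, and the exponent 3 occurs in type $D$ but not in type $E$. So \eqref{mult} determines the components. They are bipartite, and a change of signs turns $-\Lambda_1$ into $\Lambda_1$. This proves (a).

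The level 1 category of $\Sp(h-2)$ is tensor equivalent to the level $h-2$ category of $\SU(2)$, with $\Lambda_1$ corresponding to the defining representation \cite{ORS}. It acts on $\cC_A$ by tensor product, which gives (b).

For (c), view $D$ as the unit sphere in $\bbC^2$. The Gysin sequence identifies $\tK_0^H(G)$ with the cokernel of $2-a$. By (a) this operator is a direct sum of Cartan matrices, whose cokernels are $Z(G)$ and $r$ copies of $\bbZ_h$.\QED

The module categories in (b) were known to exist by separate constructions (see \cite{BEK,Os}). Here one construction gives all of them, and it takes as input the Lie group alone. Evans and Gannon noted that the D-brane charge group of an SU(2) nimrep is the centre of the Lie group of the same name, and asked how this fits their framework \cite[Sect.\,7]{EG2}. Part (c) realises the charges by a forgetful map on that Lie group.

\section{Outlook and speculations}

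We have not identified the full system when $\bbF=\bbR$, or when the neutral system does not act freely. We expect it to be a twisted $K$-group of $G\times G$ under $H\times H\times D\times D$, with one copy of $D$ acting on each factor. For the groups of section 5 this should contain the full systems of $\bbE_7$ and $\bbE_8$ as summands. The map $(g_1,g_2)\mapsto g_1g_2^{-1}$ is not equivariant for this action, so the proof of Theorem 3 does not apply.

The isomorphism of Theorem 4 is canonical modulo $\psi-1$, but Lemma 6 involves a choice. A Dirac family as in \cite{FHT}, built from a soliton of the fermions in $\fp$, ought to give a canonical one. It should carry the noncommutative product of $\cN$ to the product induced by multiplication in $G$.

Finally there are the finitely many conformal embeddings into exceptional groups. Theorem 5 reaches $\SU(2)_{28}\subset(G_2)_1$, but we have no space for $\SU(3)_{21}\subset(E_7)_1$.

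\end{document}
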